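\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Multi-bubbling solutions from one bubble]{A short construction of positive multi-bubbling solutions to critical Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
-\Delta u_1=K_1(|x|)u_2^p,\qquad -\Delta u_2=K_2(|x|)u_1^q\qquad\text{in }\R^N,
\]
with $N\ge5$ and $(p,q)$ on the critical hyperbola. Guo, Liu and Peng proved that it has infinitely many non-radial positive solutions when $K_1,K_2$ have a suitable common local maximum. We give a short proof of their theorem, under weaker restrictions on the exponents.

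Cutting the right-hand side off to one sector turns the problem with $k$ bubbles into a small perturbation of the problem with one bubble, in a Banach space independent of $k$. This is solved by one application of Schauder's theorem. The proof needs no linear theory for sums of bubbles, no energy expansion, no min-max argument and no separate proof of positivity.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the system
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u_1=K_1(|x|)u_2^{p},& x\in\R^N,\\
-\Delta u_2=K_2(|x|)u_1^{q},& x\in\R^N,\\
u_1,u_2>0,& (u_1,u_2)\in \dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N),
\end{cases}
\end{equation}
in dimension $N\ge5$, with
\begin{equation}\label{pq}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad p\le\frac{N+2}{N-2}\le q .
\end{equation}

When $K_1=K_2=1$, Lions \cite{L} found a ground state $(U,V)$, which is smooth, positive and radial. We normalize it by $U(0)=1$. Its decay was determined by Hulshof and van der Vorst \cite{HV}, and its non-degeneracy was proved by Frank, Kim and Pistoia \cite{FKP}. It generates the bubbles
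\[
(U_{z,\lambda},V_{z,\lambda})(x)=\big(\lambda^{\frac N{q+1}}U(\lambda(x-z)),\ \lambda^{\frac N{p+1}}V(\lambda(x-z))\big).
\]

For the scalar equation $-\Delta u=K(|x|)u^{\frac{N+2}{N-2}}$, Wei and Yan \cite{WY} obtained infinitely many solutions by placing $k$ bubbles on a regular polygon and using $k$ as the large parameter. Guo, Liu and Peng \cite{GLP} extended this result to \eqref{eq1}. Their proof inverts the linearization at the sum of $k$ bubbles uniformly in $k$, expands the reduced energy, finds a critical point by min-max, and proves positivity by an iteration. Later constructions for critical Hamiltonian systems also linearize at a multi-bubble configuration; see \cite{CH} for two parallel polygons and \cite{GXY} for systems with a linear potential.

Our assumptions are the following.

\medskip
\noindent{\bf (K)} The functions $K_1,K_2$ are positive, continuous and bounded on $[0,\infty)$, and for some $r_0>0$,
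\[
K_i(r)=1-c_i|r-r_0|^{m_i}+O(|r-r_0|^{m_i+\theta_i})\quad\text{as }r\to r_0,\qquad i=1,2,
\]
with $c_i,\theta_i>0$ and $m_i\in[2,N-2)$. We put $m=\min\{m_1,m_2\}$.

\medskip
\noindent{\bf (P)} $\displaystyle p>p_*:=\frac{N(N-2)}{(N-2)^2-(N-2-m)}$.

\begin{Thm}\label{th1}
Let $N\ge5$, and assume \eqref{pq}, {\bf (K)} and {\bf (P)}. Then \eqref{eq1} has infinitely many non-radial positive solutions, and their energies are unbounded.
\end{Thm}

\begin{Rem}
This contains the main result of Guo, Liu and Peng, \cite[Theorem 1.1]{GLP}. They assume $p>\max\{p_*,\frac{N+1}{N-2}\}$ if $N\ge6$, and $p>\frac{13}6$ if $N=5$, in which case $p_*\le\frac{15}8$. They also assume $m<(2p-1)(N-2)-8$. We need only $p>p_*$. The non-degeneracy of the solutions, which is a separate result of \cite{GLP} with an additional hypothesis, is not treated here.
\end{Rem}

\begin{Rem}
Boundedness of $K_i$ is not listed among the hypotheses in \cite{GLP}, but it is used there, for instance in the proof of Lemma 2.5. Some restriction on growth is necessary. Indeed, a solution of \eqref{eq1} is positive and superharmonic, so $u_2\ge c(1+|x|)^{2-N}$ and $u_1\ge c|x|^{2-N}*(K_1u_2^p)$. The last convolution is infinite if $K_1(r)=e^r$ for large $r$.
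\end{Rem}

Besides textbook results, we use only the following two facts about the ground state. Note that $p_*>\frac N{N-2}$. We write $\ly=1+|y|$.

\begin{Lem}[{\cite[Theorem 2]{HV}}]\label{lemasym}
If \eqref{pq} holds and $p>\frac N{N-2}$, then $|y|^{N-2}U(y)$ and $|y|^{N-2}V(y)$ have finite positive limits at infinity. In particular, $C^{-1}\ly^{2-N}\le U,V\le C\ly^{2-N}$.
\end{Lem}

\begin{Lem}[{\cite[Theorem 1]{FKP}}]\label{lemnonde}
Every solution $(\varphi_1,\varphi_2)\in\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$ of
\[
-\Delta\varphi_1=pV^{p-1}\varphi_2,\qquad-\Delta\varphi_2=qU^{q-1}\varphi_1\qquad\text{in }\R^N
\]
is a linear combination of $\big(y\cdot\nabla U+\frac N{q+1}U,\ y\cdot\nabla V+\frac N{p+1}V\big)$ and $(\partial_lU,\partial_lV)$, $1\le l\le N$.
\end{Lem}

For an integer $k$ and $r,\lambda>0$, let
\[
\mu=k^{\frac{N-2}{N-2-m}},\qquad x_j=\Big(r\cos\frac{2\pi j}k,r\sin\frac{2\pi j}k,0\Big),\qquad (W_1,W_2)=\sum_{j=0}^{k-1}(U_{x_j,\lambda},V_{x_j,\lambda}).
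\]
Theorem \ref{th1} comes from the following more precise statement. After rescaling by $\mu$, it gives \cite[Theorem 1.6]{GLP}.

\begin{Thm}\label{th2}
With the hypotheses of Theorem \ref{th1}, there are $\theta>0$ and $L_1>L_0>0$ with the following property. For every large $k$ there are $\lambda\in[L_0\mu,L_1\mu]$, a radius $r$ with $|r-r_0|\le\mu^{-1-\theta}$, and a solution $(u_1,u_2)$ of \eqref{eq1} such that
\begin{equation}\label{close}
|u_i-W_i|\le\mu^{-\theta}W_i\quad\text{in }\R^N,\qquad i=1,2.
\end{equation}
Here $W_1\le C\mu^{\frac N{q+1}}$ and $W_2\le C\mu^{\frac N{p+1}}$. The solution is even in each of the last $N-1$ coordinates and invariant under the rotation by $2\pi/k$ in the first two.
\end{Thm}

The proof rests on two observations. First, a symmetric solution is the sum of $k$ rotated copies of one function $w$, the Newtonian potential of the part of the right-hand side lying in one sector. We take $w$ as the unknown. After rescaling, it is close to $(U,V)$ on all of $\R^N$ in the sense of relative error. Thus we only have to invert one fixed operator, and positivity is automatic. Second, we test the equation against derivatives of $w$ itself. The unperturbed terms then cancel exactly, so a crude bound on $w-(U,V)$ suffices to determine the signs in the two equations for $r$ and $\lambda$. No derivative of $K_i$ is needed.

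\begin{Rem}
Several ingredients are borrowed. The polygon, the scale $\mu$ and the way of summing tails in a sector come from \cite{WY}. The threshold $p_*$ and the exponent $\tau$ below occur in the proof of \cite[Lemma 2.1]{GLP}. The closest precedent we know for the first observation is the gluing scheme of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, where rotated copies of one inner correction are coupled to an outer problem. Our sharp cut-off leaves no outer problem. Reductions with a remainder controlled pointwise by the approximate solution appear in Premoselli \cite{Pr}. Removing Lagrange multipliers by Pohozaev identities is in the spirit of Peng, Wang and Yan \cite{PWY}; see also \cite{GXY}. Applying Schauder's theorem to the correction and the parameters together is familiar from geometric gluing, as in Kapouleas \cite{Ka}.
\end{Rem}

Section 2 sets up the equation for $w$, and Section 3 solves it. The two appendices contain a Taylor expansion and the mapping properties of the Newtonian potential.

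\section{Reduction to a single bubble}

Condition {\bf (P)} says exactly that $1-\frac m{N-2}<N-2-\frac Np$. We can therefore fix $\tau$ and $\beta$ with
\begin{equation}\label{tau}
1-\frac m{N-2}<\tau<1,\qquad \beta=N-2-\tau,\qquad \beta p>N.
\end{equation}
We work with $\R^2$-valued functions on $\R^N$ that are even in $y_2,\dots,y_N$. Let $X\subset C^1$ and $Y\subset L^\infty$ be the Banach spaces of such functions defined by the norms
\[
\|w\|_*=\sup_y\big(\ly^{N-2}|w|+\ly^{N-1}|\nabla w|\big),\qquad \|f\|_{**}=\big\|\ly^{\beta p}f\big\|_{L^\infty},
\]
respectively. Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $Gf=\Gamma*f$, componentwise. By Lemma \ref{lemG}, $G:Y\to X$ is compact, and its range lies in the energy space of \eqref{eq1}.

\subsection{The linear problem}
Put $\U=(U,V)$ and
\begin{gather*}
F(w)=(w_2^p,w_1^q),\qquad A\varphi=(pV^{p-1}\varphi_2,\,qU^{q-1}\varphi_1),\qquad \langle f,w\rangle=\int_{\R^N}(f_1w_2+f_2w_1),\\
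D_0w=\Big(y\cdot\nabla w_1+\frac N{q+1}w_1,\ y\cdot\nabla w_2+\frac N{p+1}w_2\Big),\qquad D_1w=\partial_1w,\qquad Z_l=D_l\,\U .
\end{gather*}
Both $A$ and $G$ are symmetric for this pairing, and $|D_lw|\le C\|w\|_*\ly^{2-N}$. By Lemma \ref{lemasym}, $A:X\to Y$ is bounded and $F(\U)\in Y$. Liouville's theorem gives $\U=GF(\U)\in X$. Since $-\Delta Z_l=AZ_l$, it also gives $Z_l=GAZ_l$.

As $Z_0,Z_1$ are linearly independent, we can fix $h_0,h_1\in Y$ with $\langle h_n,Z_l\rangle=\delta_{nl}$. Following Schmidt's classical device, we remove the kernel of the linearization by a term of finite rank:
\[
\mathcal L\varphi=\varphi-G\big(A\varphi+b_0h_0+b_1h_1\big),\qquad b_l=b_l(\varphi)=\langle h_l,\varphi\rangle .
\]

\begin{Lem}\label{lemlinear}
The operator $\mathcal L:X\to X$ has a bounded inverse.
\end{Lem}

\begin{proof}
It is a compact perturbation of the identity, so it suffices to prove injectivity. Let $\varphi=Gf$ with $f=A\varphi+b_0h_0+b_1h_1$. Then
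\[
\langle A\varphi,Z_l\rangle+b_l=\langle f,GAZ_l\rangle=\langle AZ_l,\varphi\rangle=\langle A\varphi,Z_l\rangle ,
\]
so $b_0=b_1=0$ and $\varphi=GA\varphi$. By Lemma \ref{lemnonde} and evenness, $\varphi=\alpha_0Z_0+\alpha_1Z_1$. Finally, $\alpha_l=\langle h_l,\varphi\rangle=b_l=0$.
\end{proof}

\subsection{The equation for one bubble}
Nothing so far depends on $k$. Now set
\begin{equation}\label{d}
d=\frac\mu k,\qquad \eta=(k\mu^{-\tau})^{1/2},\qquad\text{so that}\quad d^{N-2}=\mu^{m},\quad d^{-\tau}\le\eta^2 .
\end{equation}
By \eqref{tau}, $\eta$ is a fixed negative power of $\mu$. Let $\hat c_i=c_i$ if $m_i=m$, and $\hat c_i=0$ otherwise. Fix $\nu\in(0,\tau]$ so small that $\eta\le d^{-\nu}$ and
\begin{equation}\label{K}
|K_i(r)-1|\le C|r-r_0|^m,\qquad K_i(r)=1-\hat c_i|r-r_0|^m+O(|r-r_0|^{m+\nu}).
\end{equation}
Since $K_i$ is bounded, \eqref{K} holds for all $r\ge0$. Our unknowns range over
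\[
\mathcal C=\big\{(\varphi,t,s)\in X\times\R^2:\ \|\varphi\|_*\le\eta,\ \ |t|\le d^{-\nu/2},\ \ L_0\le s\le L_1\big\},
\]
where $L_0,L_1$ will be fixed in \eqref{L}. From now on $k$ is large, depending on $L_0,L_1$. All estimates are uniform on $\mathcal C$, and their constants are independent of $k$. For a point of $\mathcal C$, put
\[
w=\U+\varphi,\qquad\lambda=s\mu,\qquad\rho=\lambda r_0+t .
\]
By Lemma \ref{lemasym},
\begin{equation}\label{pos}
|\varphi_1|\le C\eta U\le\tfrac12U,\qquad|\varphi_2|\le C\eta V\le\tfrac12V ,
\end{equation}
so both components of $w$ are positive.

We use the variable $y=\lambda x-\rho e_1$, in which the coefficients become
\begin{equation}\label{kappa}
\kappa_i(y)=K_i\Big(r_0+\frac{\zeta(y)}\lambda\Big),\qquad\zeta(y)=|y+\rho e_1|-\lambda r_0,\qquad|\zeta(y)|\le\ly .
\end{equation}
We write $\kappa f=(\kappa_1f_1,\kappa_2f_2)$. Let $R$ be the rotation by $2\pi/k$ about the axis $\{y_1=-\rho,\ y_2=0\}$; it preserves $\kappa_i$. The vertices of the polygon are $\xi_j=R^j(0)$. Since $|\xi_j|=2\rho\sin\frac{\pi j}k$,
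\begin{equation}\label{xi}
2r_0\,sd\,\min\{j,k-j\}\le|\xi_j|\le4\pi r_0\,sd\,\min\{j,k-j\},\qquad 1\le j\le k-1 .
\end{equation}
The set
\[
\Omega=\{y:\ |y|\le|y-\xi_j|\ \text{for all }j\}
\]
is a convex sector of opening $2\pi/k$. Its $k$ rotations tile $\R^N$ up to a null set. It contains the ball $B=\{|y|\le|\xi_1|/2\}$, whose radius is comparable to $d$.

The equation we shall solve is
\begin{equation}\label{one}
w=G\big(\one_\Omega\,\kappa F(w+Sw)\big),\qquad\text{where}\quad Sw=\sum_{j=1}^{k-1}w\circ R^j .
\end{equation}
The function $v=w+Sw$ is invariant under $R$. Hence, if \eqref{one} holds, composing it with $R^j$ and summing over $0\le j\le k-1$ gives
\begin{equation}\label{full}
v=G\big(\kappa F(v)\big),
\end{equation}
which is the rescaled form of \eqref{eq1}.

Define the error and the nonlinear remainder by
\[
E=\one_\Omega\,\kappa F(w+Sw)-F(w),\qquad\mathcal N=F(w)-F(\U)-A\varphi .
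\]
They are even in $y_2,\dots,y_N$, because the reflection in $y_2$ conjugates $R$ to $R^{-1}$ and the other reflections commute with $R$. To estimate them, let
\[
\sigma(y)=\min\big\{d^{2-N},\ \eta^2\ly^{-\beta}\big\}.
\]

\begin{Lem}\label{lemS}
In $\Omega$ we have $0<Sw_i\le C\sigma$ and $|\nabla Sw_i|\le Cd^{1-N}$. Moreover,
\begin{equation}\label{S0}
C_0^{-1}s^{m+2-N}\le\lambda^mSw_i(0)\le C_0s^{m+2-N},
\end{equation}
where $C_0\ge1$ depends only on $N,p,r_0$.
\end{Lem}

\begin{proof}
For $y\in\Omega$ we have $|R^{-j}y|=|y-\xi_j|\ge\max\{|y|,|\xi_j|/2\}$. By \eqref{xi}, since $\tau<1<N-2$,
\begin{gather*}
Sw_i\le C\sum_{j=1}^{k-1}|\xi_j|^{2-N}\le Cd^{2-N},\qquad|\nabla Sw_i|\le C\sum_{j=1}^{k-1}|\xi_j|^{1-N}\le Cd^{1-N},\\
Sw_i\le C\ly^{-\beta}\sum_{j=1}^{k-1}|\xi_j|^{-\tau}\le C\ly^{-\beta}d^{-\tau}k^{1-\tau}=C\eta^2\ly^{-\beta}.
\end{gather*}
By \eqref{pos}, Lemma \ref{lemasym} and \eqref{xi}, $Sw_i(0)=\sum_{j=1}^{k-1} w_i(\xi_j)$ is comparable to $(sd)^{2-N}=\lambda^{-m}s^{m+2-N}$, with constants depending only on $N,p,r_0$.
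\end{proof}

\begin{Lem}\label{lemE}
We have $|E|\le C\ly^{-\beta(p-1)}\sigma$ in $\R^N$, and $\|E\|_{**}+\|\mathcal N\|_{**}\le C\eta^2$.
\end{Lem}

\begin{proof}
We treat the first components. The second ones obey the same bounds because $q\ge p$. Write
\begin{equation}\label{split}
E_1=(\one_\Omega\kappa_1-1)w_2^p+\one_\Omega\kappa_1\big((w_2+Sw_2)^p-w_2^p\big).
\end{equation}
We have $|\one_\Omega\kappa_1-1|\le C\min\{1,(\ly/d)^{N-2}\}$. In $\Omega$ this follows from \eqref{d}, \eqref{K}, \eqref{kappa} and $m<N-2$. Outside $\Omega$ it holds because $|y|\ge d/C$. Therefore
\[
|\one_\Omega\kappa_1-1|\,w_2\le C\min\{\ly^{2-N},d^{2-N}\}\le C\min\{d^{2-N},d^{-\tau}\ly^{-\beta}\}\le C\sigma .
\]
By the mean value theorem, the second term of \eqref{split} is at most $C\one_\Omega(w_2+Sw_2)^{p-1}Sw_2$. Both $w_2$ and $\one_\Omega Sw_2$ are $O(\ly^{-\beta})$, so Lemma \ref{lemS} gives the pointwise bound. In particular, $|E|\le C\eta^2\ly^{-\beta p}$.

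Finally, \eqref{pos} and Taylor's formula for $(1+z)^p$ on $|z|\le\frac12$ give $|\mathcal N_1|\le C\eta^2V^p$.
\end{proof}

\subsection{Pohozaev identities}

\begin{Lem}\label{lempoh}
Let $f\in Y$, and suppose that $w=Gf$ has positive components. Then
\[
\langle f,D_lw\rangle=\langle F(w),D_lw\rangle=0,\qquad l=0,1.
\]
\end{Lem}

\begin{proof}
The double integrals below converge absolutely by \eqref{conv}. Since $\nabla\Gamma$ is odd,
\[
\langle f,D_1w\rangle=\iint f_1(y)f_2(z)\big(\partial_1\Gamma(y-z)+\partial_1\Gamma(z-y)\big)\,dy\,dz=0 .
\]
Since also $\frac N{p+1}+\frac N{q+1}=N-2$ and $\Gamma$ is homogeneous of degree $2-N$,
\[
\langle f,D_0w\rangle=\iint f_1(y)f_2(z)\big((y-z)\cdot\nabla\Gamma(y-z)+(N-2)\Gamma(y-z)\big)\,dy\,dz=0 .
\]
Let $Q=\frac{w_2^{p+1}}{p+1}+\frac{w_1^{q+1}}{q+1}$, which is $o(|y|^{-N})$ at infinity. Then $\langle F(w),D_1w\rangle=\int\partial_1Q=0$ and $\langle F(w),D_0w\rangle=\int\operatorname{div}(yQ)=0$.
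\end{proof}

On $\mathcal C$ we define two real functions,
\[
P_l=P_l(\varphi,t,s)=\langle E,D_lw\rangle,\qquad l=0,1 .
\]

\begin{Prop}\label{propred}
If $(\varphi,t,s)\in\mathcal C$ satisfies
\begin{equation}\label{system}
\varphi=\mathcal L^{-1}G(E+\mathcal N),\qquad P_0=P_1=0,
\end{equation}
then $w=\U+\varphi$ solves \eqref{one}.
\end{Prop}

\begin{proof}
The first equation says that $w=Gf$ with $f=F(w)+E+b_0h_0+b_1h_1$. By Lemma \ref{lempoh},
\[
0=\langle f-F(w),D_lw\rangle=P_l+\sum_{n=0}^1b_n\langle h_n,D_lw\rangle=\sum_{n=0}^1b_n\big(\delta_{nl}+O(\eta)\big),\qquad l=0,1 .
\]
Hence $b_0=b_1=0$ and $w=G(F(w)+E)$, which is \eqref{one}.
\end{proof}

\section{Proof of the existence theorems}

\begin{Prop}\label{propP}
There are positive constants $B_0,B_1,a_1,a_2$, independent of $L_0,L_1$, such that, uniformly on $\mathcal C$ as $k\to\infty$,
\begin{align}
\lambda^mP_0&=B_0-\lambda^m\big(a_1Sw_1(0)+a_2Sw_2(0)\big)+o(1),\label{P0}\\
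\lambda^mP_1&=(B_1+o(1))\,t+O(d^{-\nu}).\label{P1}
\end{align}
\end{Prop}

\begin{proof}
By Lemma \ref{lemA}, $\lambda^mP_l=\lambda^m\langle\mathcal E,Z_l\rangle+O(d^{-\nu})$, where
\begin{equation}\label{main}
\mathcal E=-\lambda^{-m}|y_1+t|^m\big(\hat c_1V^p,\ \hat c_2U^q\big)+\big(pV^{p-1}Sw_2(0),\ qU^{q-1}Sw_1(0)\big).
\end{equation}
Let $H=\frac{\hat c_1}{p+1}V^{p+1}+\frac{\hat c_2}{q+1}U^{q+1}>0$ and $\psi(z)=m|z|^{m-2}z$. The integrations by parts below are justified by $(N-2)p>N$ and $m<N-2$. As $t\to0$, the first term of \eqref{main} contributes
\begin{align*}
-\int|y_1+t|^m\operatorname{div}(yH)&=\int y_1\psi(y_1+t)H=B_0+o(1)&&\text{for }l=0,\\
-\int|y_1+t|^m\partial_1H&=\int\psi(y_1+t)H=(B_1+o(1))\,t&&\text{for }l=1,
\end{align*}
with $B_0=m\int|y_1|^mH$ and $B_1=m(m-1)\int|y_1|^{m-2}H$. Here we used that $\psi$ is odd and $C^1$.

The second term of \eqref{main} is radial, so it contributes nothing for $l=1$. For $l=0$,
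\[
\int pV^{p-1}\Big(y\cdot\nabla V+\frac N{p+1}V\Big)=\Big(-N+\frac{Np}{p+1}\Big)\int V^p=-\frac N{p+1}\int V^p=:-a_2 .
\]
The same computation for $U$ gives $a_1=\frac N{q+1}\int U^q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
{\bf Step 1.} \emph{Signs on the boundary.} Since $m<N-2$, we can define $L_0<L_1$ by
\begin{equation}\label{L}
(a_1+a_2)C_0^{-1}L_0^{m+2-N}=2B_0,\qquad(a_1+a_2)C_0L_1^{m+2-N}=\tfrac12B_0 .
\end{equation}
Let $J_0=[L_0,L_1]$ and $J_1=[-d^{-\nu/2},d^{-\nu/2}]$ be the ranges of $s$ and $t$. For large $k$, \eqref{S0}, \eqref{P0} and \eqref{P1} show that on $\mathcal C$,
\begin{equation}\label{signs}
P_0<0\ \text{ if }s=L_0,\qquad P_0>0\ \text{ if }s=L_1,\qquad\pm P_1>0\ \text{ if }t=\pm d^{-\nu/2}.
\end{equation}

{\bf Step 2.} \emph{The fixed point.} Fix a large $k$. Let $\pi_l:\R\to J_l$ be the nearest point projection. As in the usual proof of the Poincar\'e--Miranda theorem, define
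\[
T(\varphi,t,s)=\Big(\mathcal L^{-1}G(E+\mathcal N),\ \pi_1(t-P_1),\ \pi_0(s-P_0)\Big).
\]
By Lemmas \ref{lemlinear} and \ref{lemE}, the first component has norm at most $C\eta^2\le\eta$. So $T$ maps the closed convex set $\mathcal C$ into itself. Its image is relatively compact because $G$ is compact.

To check continuity, take a convergent sequence in $\mathcal C$. The corresponding functions $E$ and $\mathcal N$ are bounded in $Y$, and they converge pointwise off the boundary of the limiting sector. Hence $G(E+\mathcal N)$ converges in $X$ by Lemma \ref{lemG}, and $P_0,P_1$ converge by dominated convergence.

By Schauder's theorem, $T$ has a fixed point $(\varphi,t,s)$. If $P_0>0$ there, then $s=\pi_0(s-P_0)$ forces $s=L_0$. If $P_0<0$, it forces $s=L_1$. Both contradict \eqref{signs}, so $P_0=0$. In the same way $P_1=0$. Thus \eqref{system} holds, and by Proposition \ref{propred} the positive function $v=w+Sw$ solves \eqref{full}.

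{\bf Step 3.} \emph{Return to the original variables.} Since $\kappa F(v)\in Y$, the function $v$ lies in the energy space. By \eqref{pq},
\[
u_1(x)=\lambda^{\frac N{q+1}}v_1(\lambda x-\rho e_1),\qquad u_2(x)=\lambda^{\frac N{p+1}}v_2(\lambda x-\rho e_1)
\]
is a solution of \eqref{eq1}, and it has the stated symmetries. The same change of variables sends $\U+S\U$ to $(W_1,W_2)$, with $r=\rho/\lambda=r_0+t/\lambda$. Summing \eqref{pos} over the rotations gives $|u_i-W_i|\le C\eta W_i$. As $\eta$ and $d^{-\nu/2}$ are negative powers of $\mu$, we obtain \eqref{close} and $|r-r_0|\le\mu^{-1-\theta}$ for a small $\theta>0$. Finally, Lemma \ref{lemS} with $\varphi=0$ gives $|\U+S\U|\le C$ in $\Omega$, hence everywhere by symmetry. This is the bound on $W_1,W_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Take the solutions just constructed. Let $y^*\in\partial\Omega$ be the image of $0$ under the rotation by $\pi/k$ about the axis of $R$. The points $0$ and $y^*$ both correspond to $|x|=r$. We have $v_1(0)\ge\frac12$, whereas $v_1(y^*)\le Cd^{2-N}$ by Lemma \ref{lemS} and $|y^*|\ge|\xi_1|/2$. So $u_1$ is not radial for large $k$.

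The equations give $\int\nabla u_1\cdot\nabla u_2=\int K_1u_2^{p+1}=\int K_2u_1^{q+1}$. The energy is therefore
\[
\int_{\R^N}\Big(\nabla u_1\cdot\nabla u_2-\frac{K_1u_2^{p+1}}{p+1}-\frac{K_2u_1^{q+1}}{q+1}\Big)=\frac{2k}N\int_\Omega\kappa_1v_2^{p+1}\ge\frac kC .
\]
It tends to infinity with $k$, so infinitely many of the solutions are distinct.
\end{proof}

\appendix

\section{Expansion of the error}

\begin{Lem}\label{lemA}
With $\mathcal E$ as in \eqref{main}, we have $P_l=\langle\mathcal E,Z_l\rangle+O(\mu^{-m}d^{-\nu})$ on $\mathcal C$, for $l=0,1$.
\end{Lem}

\begin{proof}
Recall that $d^{2-N}=\mu^{-m}$. By Lemmas \ref{lemS} and \ref{lemE}, and since $|y_1+t|^m\le\ly^{N-2}$,
\begin{equation}\label{A1}
|E|+|\mathcal E|\le C\mu^{-m}\ly^{-\beta(p-1)} .
\end{equation}
Put $\epsilon=\epsilon(y)=(\ly/d)^\nu$. We claim that
\begin{equation}\label{A2}
|E-\mathcal E|\le C\epsilon\,\mu^{-m}\ly^{-\beta(p-1)}\quad\text{in }\R^N .
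\end{equation}
Outside the ball $B$ this follows from \eqref{A1}, since $\epsilon\ge1/C$ there.

In $B\subset\Omega$ we have $\eta\le\epsilon\le C$ and $\ly/\mu\le\ly/d\le C\epsilon$. Also $\zeta=y_1+t+O(|y|^2/\mu)$, so \eqref{K} and \eqref{kappa} give
\[
\kappa_1-1=-\hat c_1\lambda^{-m}|y_1+t|^m+O(\epsilon\mu^{-m}\ly^m),\qquad\kappa_1=1+O(\epsilon).
\]
By \eqref{pos} and Lemma \ref{lemS},
\[
w_2=V(1+O(\epsilon)),\qquad\frac{Sw_2}V\le C\Big(\frac{\ly}d\Big)^{N-2}\le C\epsilon,\qquad Sw_2=Sw_2(0)+O(\epsilon\mu^{-m}).
\]
Insert these relations in \eqref{split}, and apply the mean value theorem to its second term. This gives
\begin{align*}
(\kappa_1-1)w_2^p&=-\hat c_1\lambda^{-m}|y_1+t|^mV^p+O(\epsilon\mu^{-m}\ly^mV^p),\\
\kappa_1\big((w_2+Sw_2)^p-w_2^p\big)&=pV^{p-1}Sw_2(0)+O(\epsilon\mu^{-m}V^{p-1}).
\end{align*}
As $\ly^mV\le C$, this proves \eqref{A2} for the first component. For the second, the same argument applies with $U,q$ in place of $V,p$.

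Now write $P_l-\langle\mathcal E,Z_l\rangle=\langle E-\mathcal E,D_lw\rangle+\langle\mathcal E,D_l\varphi\rangle$. By \eqref{A1}, \eqref{A2}, $\eta\le d^{-\nu}$ and $\nu\le\tau$, its absolute value is at most
\[
C\mu^{-m}d^{-\nu}\int_{\R^N}\ly^{\tau-\beta(p-1)-(N-2)}\,dy=C\mu^{-m}d^{-\nu}\int_{\R^N}\ly^{-\beta p}\,dy .
\]
The last integral is finite by \eqref{tau}.
\end{proof}

\section{Estimates for the Newtonian potential}

For $0<a<N<b$ we have
\begin{equation}\label{conv}
\int_{\R^N}|y-z|^{-a}\langle z\rangle^{-b}\,dz\le C\ly^{-a}.
\end{equation}
Indeed, the region $|y-z|\ge\ly/2$ contributes at most $C\ly^{-a}\int\langle z\rangle^{-b}dz$. In the remaining region $\langle z\rangle\ge\ly/2$, so it contributes at most $C\ly^{N-a-b}$.

\begin{Lem}\label{lemG}
The operator $G:Y\to X$ is compact, and $G(Y)\subset\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$. If $(f_n)$ is bounded in $Y$ and $f_n\to f$ almost everywhere, then $Gf_n\to Gf$ in $X$.
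\end{Lem}

\begin{proof}
Boundedness follows from \eqref{conv} with $a=N-2$, $a=N-1$ and $b=\beta p$. Since $Y\subset L^1\cap L^\infty$, the Calder\'on--Zygmund inequality gives the statement about the range.

A bounded sequence in $Y$ has a subsequence converging weakly-$*$ in $L^\infty$ to an element of $Y$. Also, bounded almost everywhere convergence implies weak-$*$ convergence. So it remains to show that $\|Gf_n\|_*\to0$ whenever $\|f_n\|_{**}\le1$ and $f_n\to0$ weakly-$*$.

Fix $b\in(N,\beta p)$ and $M>1$, and let $g_n=f_n\one_{\{|y|<M\}}$. By \eqref{conv},
\[
\|G(f_n-g_n)\|_*\le CM^{b-\beta p},
\]
with $C$ independent of $M$ and $n$. The functions $Gg_n$ tend to $0$ pointwise, because $\Gamma$ is locally integrable. They are bounded in $W^{2,2N}_{\rm loc}$, so they tend to $0$ in $C^1(\{|y|\le2M\})$. In $\{|y|>M\}$ they are harmonic and vanish at infinity, so the maximum principle gives $|Gg_n|\le o(1)|y|^{2-N}$ there. The interior gradient estimate then gives $|\nabla Gg_n|\le o(1)|y|^{1-N}$ for $|y|\ge2M$. Thus $\|Gg_n\|_*\to0$, and we conclude by letting $M\to\infty$.
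\end{proof}

\end{document}
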